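\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{{\mathbb H}^2}
\newcommand{\Hs}{{\mathbb H}^3}
\newcommand{\chat}{\widehat{\CC}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Rvol}{{\rm Vol}_R}
\newcommand{\Cvol}{{\rm Vol}_C}
\newcommand{\Mg}{M_{\rm geod}}
\newcommand{\Yg}{Y_{\rm geod}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{\bf A short proof of convergence for the gradient flow of renormalized volume}
\author{Claude}
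\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridgeman, Bromberg and Vargas Pallete proved that, for a relatively acylindrical manifold, the Weil-Petersson gradient flow of renormalized volume carries every convex cocompact structure to the one with totally geodesic convex core boundary. We give a short proof. A bound on volume makes Bers' inequality nearly sharp for each short curve on the conformal boundary, and this forces the length of that curve in the 3-manifold to grow exponentially along the flow.
\end{abstract}

\section{Introduction}
The conformal boundary of a convex cocompact hyperbolic 3-manifold carries a holomorphic quadratic differential, the Schwarzian derivative of its uniformization. By Weil-Petersson duality this gives a vector field $V$ on the deformation space, whose flow was introduced by Bridgeman, Brock and Bromberg in \cite{BBB1}. For an acylindrical manifold the only zero of $V$ is the structure $\Mg$ whose convex core has totally geodesic boundary. Bridgeman, Bromberg and Vargas Pallete showed in \cite{BBV} that all flowlines converge to $\Mg$, and that the same is true for relatively acylindrical manifolds. This paper gives a simpler proof of their theorem in the same generality.

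The field $V$ is the gradient of $-\Rvol$, where $\Rvol$ is the renormalized volume. This invariant comes from the work of Graham and Witten (\cite{GW}), and its theory for hyperbolic 3-manifolds is developed in \cite{ZT,TT,KS}. We use only its first variation and its comparison with the convex core volume $\Cvol$.

\subsection{The flow on a relatively acylindrical deformation space}
Let $N$ be a compact orientable 3-manifold whose interior has a convex cocompact hyperbolic structure, and let $S$ be a non-empty union of components of $\partial N$. We assume throughout that $(N;S)$ is {\em relatively acylindrical}: $S$ is incompressible and no essential annulus in $N$ has its whole boundary in $S$. The remaining boundary $\partial N-S$ may be empty or compressible. Fix a conformal structure $X$ on it, and let $CC(N;S,X)$ be the space of convex cocompact structures inducing $X$. Acylindrical manifolds with $S=\partial N$ are examples, and so are Bers slices.

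The conformal structure $Y$ on $S$ identifies $CC(N;S,X)$ with $\Teich(S)$ (see \cite{Kra}), and we write $M_Y=\Hs/\Gamma_Y$ for the corresponding manifold. By Thurston's work there is a unique structure $\Mg=M_{\Yg}$ whose convex core has totally geodesic boundary facing $S$ (see \cite{BBB2}).

The Schwarzian derivatives of the Riemann maps from $\Hp$ to the components of the domain of discontinuity over $Y$ descend to a holomorphic quadratic differential $\phi_Y$ on $Y$. With $\rho_Y$ the hyperbolic area form, the vector field is
$$V(Y)=-\left[\frac{\bar\phi_Y}{\rho_Y}\right]\in T_Y\Teich(S).$$

\begin{theorem}[Bridgeman-Bromberg-Vargas Pallete, \cite{BBV}]\label{main}
If $(N;S)$ is relatively acylindrical, then every flowline $M_t$ of $V$ in $CC(N;S,X)$ converges to $\Mg$ as $t\to\infty$.
\end{theorem}

The difficulty is to show that no curve is pinched. The proof in \cite{BBV}, which is the only one we know of, starts from the theorem of \cite{BBB2} that flowlines converge in the Weil-Petersson completion. At a node of the limit it extracts a vector field on the plane and analyzes its dynamics. The effect of the other components of the domain of discontinuity is controlled through orthogeodesics, Poincar\'e series and the diameter of the thick part of the convex core. It finishes with an $L^\infty$-estimate of Wolpert and McMullen's uniform contraction theorem for the skinning map.

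None of these steps is needed here. The idea is to follow the length $\lambda_\alpha$ of a curve $\alpha$ in the 3-manifold, along with its length $\ell_\alpha$ on $Y$. We show that each flowline has an $\epsilon>0$ such that
$$\ell_\alpha\le\epsilon\quad\Longrightarrow\quad
\frac{d\lambda_\alpha}{dt}\ge\frac{\lambda_\alpha}4
\quad\mbox{and}\quad
-\frac{d\,\Rvol}{dt}\ge\frac{\ell_\alpha}6 .$$
Since $\lambda_\alpha\le2\ell_\alpha$, the first inequality says that a short curve must return to length $\epsilon$. By the second, a return from length $\epsilon/2$ uses up a definite amount of renormalized volume. Only a finite amount is available, so the flowline eventually stays in the thick part of Teichm\"uller space. There convergence is easy.

Several ingredients come from earlier work. The model below, the splitting of the derivative of complex length into the contribution of one annulus and a remainder, and the plan of finishing with the Ahlfors-Weill theorem and the skinning map are from \cite{BBV}. Bounded volume is used there too, to control the remainder. Spending renormalized volume to limit visits to the thin part is an idea of \cite{BBB2}. The view of Bers' inequality through the quotient torus is McMullen's (\cite[Proposition 6.4]{McM}), and the link between the shape of this torus and the Margulis tube is familiar from Minsky's work (\cite{Min}). What we add is the reverse Bers inequality of Proposition \ref{defect} and the resulting monotonicity of $\lambda_\alpha$. No result of \cite{BBV} is assumed. The existence of $\Mg$ is presupposed by the statement of the theorem, and we use it only in Section \ref{last}.

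\subsection{The model at a short curve}
This subsection is motivation only. Near a short geodesic $\alpha$, the Riemann map resembles $z\mapsto z^c$, where $c$ is the complex length of $\alpha$ divided by $\ell_\alpha$. Bers' inequality says that $|c-1|\le1$. In this model the logarithmic derivative of the complex length along $V$ is $\frac14c(\bar c^2-1)$ (see \cite[Section 4]{BBV}).

The proof in \cite{BBV} follows the motion of $c$ through the whole disk. We will see that when the volume is bounded, $c$ is close to the circle $|c-1|=1$. For $c$ on this circle the image of $z^c$ has full measure, so there is no room for other components of the domain of discontinuity. Moreover the model gives
$$\frac{d}{dt}\log\lambda_\alpha=\frac12+\frac{|c|^2}4$$
there. This is always positive, so we never need to know how $c$ moves.

\section{Renormalized volume and length functions}
We begin with standard facts. As $S$ is incompressible, each component $\Omega$ of the domain of discontinuity of $\Gamma=\Gamma_Y$ that lies over $Y$ is a quasidisk, and its stabilizer $\Gamma_\Omega$ is a quasifuchsian closed surface group. An element preserving two such components would give an essential annulus with boundary in $S$. We use acylindricity in this form:
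\begin{equation}\label{acyl}
\mbox{no non-trivial element of $\Gamma$ preserves two distinct components over $Y$.}
\end{equation}

We write $\|\phi\|_2$ and $\|\phi\|_\infty$ for the norms of the function $|\phi|/\rho_Y$ with respect to hyperbolic area. The Kraus-Nehari bound (\cite{Neh}) is $\|\phi_Y\|_\infty\le3/2$. The Teichm\"uller distance $d$ is half the logarithm of the least dilatation, maximized over the components of $S$. It is a proper geodesic metric. Flowlines $Y_t$ of $V$ have speed at most $3/2$ in this metric, so they exist for all time. Wolpert's inequality $\ell_\alpha(Z)\le e^{2d(Y,Z)}\ell_\alpha(Y)$ (\cite{Wol}) then gives
\begin{equation}\label{speed}
\frac{d}{dt}\ell_\alpha(Y_t)\le3\,\ell_\alpha(Y_t).
\end{equation}

We quote two results on renormalized volume.

\begin{theorem}[\cite{ZT,TT,KS}]\label{variation}
For a Beltrami differential $\mu$ on $Y$,
$$d\Rvol(\mu)=\Re\int_Y\phi_Y\mu .$$
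In particular $d\Rvol(V)=-\|\phi_Y\|_2^2$.
\end{theorem}

\begin{theorem}[{Bridgeman-Canary, \cite[Theorems 1.1, 1.3 and \S4]{BC}}]\label{compare}
Let $M$ be convex cocompact, and suppose that the hyperbolic metric on its domain of discontinuity has injectivity radius at least $r_0>0$. Then $\Cvol(M)-\Rvol(M)$ and the length $b(M)$ of the bending lamination are bounded above in terms of $r_0$ and $\chi(\partial M)$.
\end{theorem}

Let $C_1(M)$ be the closed $1$-neighborhood of the convex core of $M$.

\begin{corollary}\label{budget}
Along a flowline $Y_t$ of $V$ we have
$$\sup_{t\ge0}\,\vol C_1(M_{Y_t})<\infty
\qquad\mbox{and}\qquad
\int_0^\infty\|\phi_{Y_t}\|_2^2\,dt<\infty .$$
\end{corollary}

{\bf Proof:} Each component of the domain of discontinuity is simply connected or covers a component of $X$, so Theorem \ref{compare} applies with $r_0$ independent of $Y$. The surface at distance $s$ from the convex core has area $2\pi|\chi(\partial N)|\cosh^2s+b(M_Y)\sinh s\cosh s$. Integrating over $0\le s\le1$ gives
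$$0\le\vol C_1(M_Y)\le\Rvol(M_Y)+K_0$$
with $K_0$ independent of $Y$. Both claims follow, since $\Rvol(M_{Y_t})$ has derivative $-\|\phi_{Y_t}\|_2^2$. \eproof

\subsection{The quotient torus and Bers' inequality}\label{torus}
Let $\alpha$ be a simple closed geodesic on $Y$. Write $\ell=\ell_\alpha(Y)$, and let $\lambda=\lambda_\alpha(Y)$ be the length of its geodesic representative in $M_Y$. Choose a component $\Omega$ of the domain of discontinuity that contains a lift of $\alpha$. We uniformize it by the strip
$$\Sigma=\{w=x+iy : |y|<\pi/2\},$$
whose hyperbolic metric is $|dw|/\cos y$, using a conformal map $f\colon\Sigma\to\Omega$ that takes $\R$ to this lift. Then $f(w+\ell)=g(f(w))$ for an element $g\in\Gamma_\Omega$ representing $\alpha$.

Conjugate $\Gamma$ so that $g$ has repelling fixed point $0$ and attracting fixed point $\infty$. These points are not in $\Omega$, so $f=e^h$ with $h$ holomorphic, and there is a constant $L$ with
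$$h(w+\ell)=h(w)+L,\qquad g(z)=e^Lz,\qquad \Re L=\lambda .$$
Put $c=L/\ell$. Using the coordinate $u=\log z$ on $\CC^*$, define
$$A=\Sigma/\ell\Z,\qquad T=\CC^*/\langle g\rangle=\CC/(L\Z+2\pi i\Z).$$
Lengths, areas and integrals on $A$ and $T$ are Euclidean, in the coordinates $w$ and $u$. Thus $\area(A)=\pi\ell$ and $\area(T)=2\pi\lambda$.

The map $h$ embeds $A$ in $T$, and $h'$ has mean $c$ on each horizontal circle of $A$. Hence $h(A)$ has area $\int_A|h'|^2=\pi\ell|c|^2+\int_A|h'-c|^2$, and so
\begin{equation}\label{identity}
2\pi\lambda-\pi\ell|c|^2=\int_A|h'-c|^2+\area(T-h(A)).
\end{equation}
The right side is non-negative. This is Bers' inequality $|c|^2\le2\Re c$ (see \cite{Bers,McM}), and it gives
\begin{equation}\label{bers}
0<|c|\le2,\qquad\lambda\le|L|\le2\ell .
\end{equation}

Given a Beltrami differential $\mu$ on $Y$, lift it to all the components over $Y$ and extend it by zero. The result is $g$-invariant, and we let $\mu_T$ be its coefficient on $T$ in the coordinate $u$. The following version of Gardiner's formula appears in \cite{Miy}.

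\begin{lemma}\label{gardiner}
$\displaystyle d\lambda_\alpha(\mu)=\frac1\pi\Re\int_T\mu_T .$
\end{lemma}

{\bf Proof:} Normalize the quasiconformal deformation to fix $0$ and $\infty$. In the coordinate $u$ its derivative is a vector field $v$ with $v_{\bar u}=\mu_T$, $v(u+2\pi i)=v(u)$ and $v(u+L)=v(u)+\dot L$. Stokes' theorem on a period parallelogram gives $\int_T\mu_T=\frac1{2i}\oint v\,du=\pi\dot L$. \eproof

\section{Bounding the defect in Bers' inequality}
We keep the notation of Section \ref{torus}. From now on constants may depend on $(N;S,X)$.

\begin{prop}\label{defect}
There is an $\eta>0$ such that if $\ell\le\eta/2$ then
$$2\pi\lambda-\pi\ell|c|^2\le\frac{2|L|^2}{\eta^2}\,\vol C_1(M_Y).$$
\end{prop}

The part of $T$ that is far from the limit set will lie in $h(A)$, and the rest will account for volume in $C_1(M_Y)$.

\medskip
{\bf Proof:} Choose $R\ge1$ so that every essential loop on $X$ has length greater than $\pi/(2R)$. Let $\epsilon_3$ be a Margulis constant, so that two loxodromic elements of $\Gamma$ that move some point of $\Hs$ less than $\epsilon_3$ have the same axis. Set
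$$\eta=\min\left\{\frac1{4R},\frac{\epsilon_3}4\right\}.$$
By \eqref{bers} we have $|L|\le\eta$.

Let $\tilde\Lambda$ be the set of $u\in\CC$ such that $e^u$ is in the limit set of $\Gamma$. It is invariant under translation by $L$ and $2\pi i$. The lines parallel to $L$ project to a foliation of $T$ by circles of length $|L|$. Call such a line, or its circle, {\em far} if its distance from $\tilde\Lambda$ is at least $R|L|$. Let $F\subset T$ be the union of the far circles and let $B=T-F$. As $\area(T)=2\pi\lambda$, it is enough to prove
\begin{equation}\label{two}
\area(F)\le\pi\ell|c|^2
\qquad\mbox{and}\qquad
\area(B)\le\frac{2|L|^2}{\eta^2}\vol C_1(M_Y).
\end{equation}

{\em The area of $F$.} Let $u$ lie on a far line. The exponential maps the open strip of width $2R|L|$ centered on this line into a component $\Omega'$ of the domain of discontinuity. The strip is invariant under translation by $L$, so $g\Omega'=\Omega'$. The hyperbolic distance from $u$ to $u+L$ in the strip is $\pi/(2R)$, so by the Schwarz lemma $g$ moves $e^u$ at most this distance in $\Omega'$. By the choice of $R$, the component $\Omega'$ does not lie over $X$. Then \eqref{acyl} gives $\Omega'=\Omega$.

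Thus every far circle $\beta$ lies in $h(A)$. Its preimage $h^{-1}(\beta)$ goes once around $A$, and so has length at least $\ell$. By Cauchy-Schwarz,
$$\ell^2\le|L|\int_\beta|(h^{-1})'|^2\,|du| .$$
The far circles have total transverse width $\area(F)/|L|$. Integrating over them gives $\ell^2\area(F)/|L|\le|L|\area(A)=\pi\ell|L|$, which is the first inequality in \eqref{two}.

{\em The area of $B$.} In the model $\Hs=\CC\times\R_+$ we have $g(z,s)=(e^Lz,e^\lambda s)$. Consider the $g$-invariant set
$$U=\{(z,s) : z\in\CC^*\mbox{ projects into }B,\ s\ge|L||z|/\eta\}.$$
Since $|z|^2\int_{|L||z|/\eta}^\infty s^{-3}ds=\eta^2/(2|L|^2)$, we have
$$\vol(U/\langle g\rangle)=\frac{\eta^2}{2|L|^2}\area(B).$$
It remains to show that $U/\langle g\rangle$ embeds in $C_1(M_Y)$. We use the bound $|e^v-1|\le2|v|$ for $|v|\le1$, and the fact that the distance from $(z,s)$ to $(z',s)$ is at most $|z-z'|/s$.

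Let $(z,s)\in U$. As $\tilde\Lambda$ is invariant under translation by $L$, every point on a line that is not far is within $(R+1)|L|$ of $\tilde\Lambda$. So there is a limit point $z'=e^vz$ with $|v|\le2R|L|\le1$. The point $(z',s)$ is on the geodesic from $z'$ to $\infty$, and hence in the convex hull of the limit set. Its distance from $(z,s)$ is at most $4R|L||z|/s\le4R\eta\le1$. Therefore $U$ projects into $C_1(M_Y)$.

Similarly $g$ moves each $(z,s)\in U$ a distance at most $2|L||z|/s+\lambda\le3\eta<\epsilon_3$. Suppose that $\gamma\in\Gamma$ and that $\gamma U$ meets $U$. Then $g$ and $\gamma g\gamma^{-1}$ have the same axis. As $\Gamma$ is torsion free, $\gamma$ fixes both ends of this axis and commutes with $g$. So $g$ preserves $\gamma\Omega$, and \eqref{acyl} gives $\gamma\in\Gamma_\Omega$. Since $\alpha$ is simple, the centralizer of $g$ in the surface group $\Gamma_\Omega$ is $\langle g\rangle$. Hence $\gamma\in\langle g\rangle$, and $U/\langle g\rangle$ embeds. \eproof

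\section{The vector field at a short curve}
We can now prove the two inequalities from the introduction.

\begin{prop}\label{short}
For each $K>0$ there is an $\epsilon>0$ with the following property. If $\vol C_1(M_Y)\le K$ and $\alpha$ is a simple closed geodesic with $\ell_\alpha(Y)\le\epsilon$, then
$$\|\phi_Y\|_2^2\ge\frac{\ell_\alpha(Y)}6
\qquad\mbox{and}\qquad
d\lambda_\alpha(V(Y))\ge\frac{\lambda_\alpha(Y)}4 .$$
\end{prop}

{\bf Proof:} All limits are taken as $\ell\to0$, and are uniform over the pairs $(Y,\alpha)$ with $\vol C_1(M_Y)\le K$. Put $p=h'/c$ and $C=2K/\eta^2$. By Proposition \ref{defect}, both sides of \eqref{identity} lie between $0$ and $C\ell^2|c|^2$. Since $\lambda=\ell\Re c$, this gives
\begin{equation}\label{circle}
2\Re c=|c|^2(1+o(1))
\end{equation}
and
\begin{equation}\label{errors}
\int_A|p-1|^2\le C\ell^2,\qquad\area(T-h(A))\le C\ell^2|c|^2 .
\end{equation}

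We first find the Schwarzian. A Euclidean disk in $\Sigma$ with center $w$ and radius $r$ maps at most $(2r/\ell+1)$-to-one to $A$. The mean value inequality gives
$$\pi r^2|p(w)-1|^2\le(2r/\ell+1)\,C\ell^2 .$$
So $p\to1$ uniformly on each substrip $|y|\le y_0<\pi/2$. By the Cauchy estimates, the Schwarzian $\Sch h=p''/p-\frac32(p'/p)^2$ tends to $0$ in the same sense. The map $w\mapsto ie^w$ takes $\Sigma$ to the upper half plane and has Schwarzian $-\frac12$. By the chain rule, $\phi_Y$ lifts to $\phi(w)\,dw^2$ with
\begin{equation}\label{schwarzian}
\phi=\Sch f+\frac12=\Sch h+\frac{1-c^2p^2}2=\frac{1-c^2}2+o(1),
\end{equation}
uniformly on each substrip.

By \eqref{circle} we have $|1-c|\to1$, and $|1+c|\ge1$ because $\Re c>0$. Hence $|\phi|\ge\frac12-o(1)$ on the annulus $A'=\{|y|\le\frac12\}\subset A$. For small $\ell$ this annulus embeds in $Y$ by the collar lemma. It has Euclidean area $\ell$, and $\cos^2y\ge\frac34$ on it, so
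$$\|\phi_Y\|_2^2\ge\int_{A'}|\phi|^2\cos^2y\ge\left(\frac3{16}-o(1)\right)\ell .$$
This proves the first inequality.

For the second we apply Lemma \ref{gardiner} to $-\bar\phi_Y/\rho_Y$. Its coefficient on $A$ is $\mu=-\bar\phi\cos^2y$, and both $|\mu|$ and $|\mu_T|$ are at most $3/2$. The change of variables $u=h(w)$ gives $\int_{h(A)}\mu_T=c^2\int_A\mu p^2$. By \eqref{errors} and Cauchy-Schwarz,
$$\int_A|p^2-1|\le\int_A|p-1|^2+2\int_A|p-1|=o(\ell).$$
Together with the bound on $\area(T-h(A))$ in \eqref{errors}, this shows that
$$\int_T\mu_T=c^2\left(\int_A\mu+o(\ell)\right).$$
The function $\mu-\frac12(\bar c^2-1)\cos^2y$ is bounded by $4$, and by \eqref{schwarzian} it tends to $0$ uniformly on each substrip. So $\int_A\mu=\frac{\pi\ell}4(\bar c^2-1)+o(\ell)$, and therefore
$$d\lambda_\alpha(V(Y))=\frac\ell4\left(|c|^4-\Re(c^2)+|c|^2o(1)\right).$$
Finally, \eqref{circle} gives
$$\Re(c^2)=2(\Re c)^2-|c|^2=\tfrac12|c|^4-|c|^2+|c|^2o(1),
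\qquad \lambda=\tfrac12\ell|c|^2(1+o(1)).$$
It follows that
$$\frac{d\lambda_\alpha(V(Y))}{\lambda}=\frac12+\frac{|c|^2}4+o(1),$$
which is at least $1/4$ when $\ell$ is small. \eproof

\begin{corollary}\label{thick}
For each flowline $Y_t$ of $V$ there is an $\epsilon>0$ such that, for all large $t$, every closed geodesic on $Y_t$ has length at least $\epsilon/2$.
\end{corollary}

{\bf Proof:} By Corollary \ref{budget}, Proposition \ref{short} holds with a single $\epsilon$ for all $t\ge0$. Suppose that $\alpha$ is simple and $\ell_\alpha(Y_t)<\epsilon$. As long as $\ell_\alpha\le\epsilon$, the length $\lambda_\alpha$ grows exponentially, while $\lambda_\alpha\le2\epsilon$ by \eqref{bers}. So there is a first time $t'>t$ with $\ell_\alpha(Y_{t'})=\epsilon$. For $s\in[t,t']$, inequality \eqref{speed} and Proposition \ref{short} give
$$\frac d{ds}\ell_\alpha(Y_s)\le3\,\ell_\alpha(Y_s)\le18\,\|\phi_{Y_s}\|_2^2 .$$
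Hence
$$\ell_\alpha(Y_t)\ge\epsilon-18\int_t^\infty\|\phi_{Y_s}\|_2^2\,ds .$$
The right side does not depend on $\alpha$, and it tends to $\epsilon$ by Corollary \ref{budget}. The claim follows, as a shortest closed geodesic is simple. \eproof

\section{Main Theorem}\label{last}
It remains to see that $Y$ is close to $\Yg$ when $\|\phi_Y\|_\infty$ is small. For this we use the skinning map $\sigma\colon\Teich(S)\to\Teich(S)$. Over each component of $Y$ choose a component $\Omega$ of the domain of discontinuity, and let $\Omega^*=\chat-\overline\Omega$. The corresponding component of $\sigma(Y)$ is the mirror image of the marked surface $\Omega^*/\Gamma_\Omega$. For $\Yg$ each $\Omega$ is a round disk, so $\sigma(\Yg)=\Yg$. The Ahlfors-Weill extension of the Riemann map is equivariant, which gives the following bound.

\begin{theorem}[Ahlfors-Weill, \cite{AW}]\label{AW}
If $\|\phi_Y\|_\infty<1/2$ then
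$$\tanh d(Y,\sigma(Y))\le2\|\phi_Y\|_\infty .$$
\end{theorem}

We do not need the uniform contraction of $\sigma$ proved in \cite{McM}. It is enough to have the following well known consequence of Teichm\"uller's uniqueness theorem, which goes back to Thurston. We include a proof that covers the relative case.

\begin{lemma}\label{strict}
If $Y\ne Z$ then $d(\sigma(Y),\sigma(Z))<d(Y,Z)$.
\end{lemma}

{\bf Proof:} Lift the Beltrami coefficients of the Teichm\"uller maps from the components of $Y$ to those of $Z$, and extend by zero. This gives a coefficient $\nu$ on $\chat$ with $\|\nu\|_\infty=k=\tanh d(Y,Z)>0$. A quasiconformal map with coefficient $\nu$ conjugates $\Gamma_Y$ to $\Gamma_Z$, and its restrictions to the domains $\Omega^*$ induce a marking-preserving map from $\sigma(Y)$ to $\sigma(Z)$.

If the lemma fails, one of these restrictions is extremal with dilatation coefficient of norm $k$. By Teichm\"uller's uniqueness theorem, $\nu=k\bar q/|q|$ almost everywhere on that $\Omega^*$, where $q\not\equiv0$ is a holomorphic quadratic differential on $\Omega^*$.

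The limit set is nowhere dense and contains $\partial\Omega^*$, so $\Omega^*$ contains a component $\Omega'$ of the domain of discontinuity. As $|\nu|=k$ on $\Omega'$, this component lies over $Y$, and on it $\nu=k\overline{q'}/|q'|$ for a holomorphic quadratic differential $q'$ lifted from $Y$. The meromorphic function $q/q'$ on $\Omega'$ is positive almost everywhere, so it is a non-zero constant. The zeros of $q'$ form a non-empty $\Gamma_{\Omega'}$-invariant set, and so they accumulate at every point of $\partial\Omega'$. The zeros of $q$ cannot accumulate in $\Omega^*$. Thus $\partial\Omega'$ is disjoint from $\Omega^*$, and $\Omega'=\Omega^*$. But then $\Gamma_\Omega$ preserves both $\Omega$ and $\Omega'$, contrary to \eqref{acyl}. \eproof

\begin{corollary}\label{gap}
For each $r>0$ there is a $\delta>0$ such that $\|\phi_Y\|_\infty\ge\delta$ whenever $d(Y,\Yg)\ge r$.
\end{corollary}

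{\bf Proof:} The sphere of radius $r$ about $\Yg$ is compact. By Lemma \ref{strict}, $\sigma$ is continuous and there is a $\kappa>0$ with $d(\sigma(Z),\Yg)\le r-\kappa$ for all $Z$ on this sphere. Take $Z$ to be the point of the sphere on a geodesic from $\Yg$ to $Y$. Then
$$d(\sigma(Y),\Yg)\le d(Y,Z)+r-\kappa=d(Y,\Yg)-\kappa,$$
so $d(Y,\sigma(Y))\ge\kappa$. By Theorem \ref{AW} we can take $\delta=\frac12\tanh\kappa$. \eproof

\noindent{\bf Theorem \ref{main}}
{\em If $(N;S)$ is relatively acylindrical, then every flowline $M_t$ of $V$ in $CC(N;S,X)$ converges to $\Mg$ as $t\to\infty$.}

\medskip
{\bf Proof:} Write $M_t=M_{Y_t}$. By Corollary \ref{thick}, the injectivity radius of $Y_t$ is bounded below for large $t$. The mean value inequality on embedded disks of a fixed radius then gives a constant $C'$ with
$$\|\phi_{Y_t}\|_\infty\le C'\|\phi_{Y_t}\|_2$$
for all large $t$.

Suppose that $d(Y_{t_n},\Yg)\ge2r$ for some $r>0$ and some sequence $t_n\to\infty$. The flowline has speed at most $3/2$, so $d(Y_t,\Yg)\ge r$ on each interval $[t_n,t_n+2r/3]$. For large $n$, Corollary \ref{gap} gives $\|\phi_{Y_t}\|_2\ge\delta/C'$ on these intervals. This contradicts the finiteness of the integral in Corollary \ref{budget}. Hence $Y_t\to\Yg$, that is, $M_t\to\Mg$. \eproof

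\end{document}
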